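\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hw}{\hat{w}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ini}{\operatorname{in}}

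\begin{document}

\title{\textbf{\Large Quantum mirror curves and compact divisors\\
of toric Calabi-Yau threefolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question of when the wave function of unrefined topological string theory
on a toric Calabi-Yau threefold satisfies a linear $q$-difference equation
of finite order is settled. Such an equation exists if and only if
the threefold has no compact divisor. This holds for every position and framing
of the brane and every $q$ that is not a root of unity, and the coefficients
may be arbitrary series in the K\"ahler parameters. For local toric surfaces,
no equation exists even if shifts of the K\"ahler parameters are admitted.
The main tool is a monodromy operator that carries the brane around
a compact divisor and commutes with the quantum torus algebra.
As an application, the wave function of a threefold with a compact divisor
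is shown not to be the generating function of any finite symmetric quiver.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth toric Calabi-Yau threefold. Its mirror is described by
a curve $A(x,y)=0$ in $(\mathbb{C}^*)^2$, whose genus is the number of
compact toric divisors of $X$. The topological vertex \cite{AKMV} computes
the all-genus amplitudes of a single Aganagic-Vafa brane on $X$.
They form a series $\Psi(x)$ called the wave function.
By a quantum mirror curve we mean a nontrivial equation
\[
  \sum_{a,b}A_{ab}\,x^a\,\Psi(q^bx)=0
\]
with finitely many terms, where $q$ is the exponentiated string coupling
and the $A_{ab}$ depend on $q$ and the K\"ahler parameters.

The idea that the wave function is annihilated by a quantization of $A(x,y)$
goes back to Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa \cite{ADKMV}.
Gukov and Su{\l}kowski \cite{GS} developed it into a general program.
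Equations of this form have been derived for $\mathbb{C}^3$ and the resolved
conifold \cite{KP,Zhou}, for strip geometries \cite{Takasaki,PS} and for
the closed topological vertex \cite{TN}. Hu and Shende \cite{HS} recently
obtained a skein-valued version for strips. In all these cases the mirror curve
has genus zero.

In positive genus, equations are known or expected for other functions.
One may pass to the Nekrasov-Shatashvili limit of the refined theory \cite{ACDKV}.
One may also add corrections of theta function type \cite{GS,BE}, which amount
to a sum over fermion fluxes through the loops of the web diagram
\cite{ADKMV,WYZ}. Guo and Zhang \cite{GZ} prove a quantum curve equation
for a corrected wave function of local $\mathbb{P}^2$ and some related geometries.
These works suggest that a correction is necessary. As far as we know, however,
it has remained undecided whether $\Psi(x)$ itself satisfies some equation,
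possibly of high order, even for local $\mathbb{P}^2$.

In this paper, we decide the question for all $X$. A quantum mirror curve exists
precisely when $X$ has no compact divisor. The proof follows the brane as it moves
over the web diagram. Each passage through a vertex or along an edge acts on
$q$-difference operators by an automorphism of the quantum torus.
Around a compact divisor these automorphisms compose to the identity, whereas
the wave function returns with shifted arguments. An equation for $\Psi(x)$
would therefore have too many solutions.

Two earlier ideas enter this argument. The picture of a brane as a fermion that
moves between patches, with fluxes shifting the K\"ahler parameters, is due to
\cite{ADKMV}; it was worked out for the conifold and for strips in \cite{KP,KPSS}.
Our local formulas are counterparts, for a single fermion, of the shift symmetries
of fermion bilinears found by Nakatsu and Takasaki \cite{NT1,NT2}.

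As an application, we address a question of Panfil and Su{\l}kowski \cite{PS}.
They expressed the wave functions of strip geometries by finite symmetric quivers,
and asked whether such a description, or a generalization of it, exists in
the presence of compact four-cycles. We show that finite quivers never suffice.

We now fix the notation and state the results.

\subsection{Partitions and the topological vertex}

We follow \cite{Macdonald} for symmetric functions. For a partition $\lambda$,
let $|\lambda|$ be its weight, $\lambda'$ its conjugate, and
$\kappa(\lambda)=\sum_i\lambda_i(\lambda_i-2i+1)=-\kappa(\lambda')$.
For $n\in\ZZ$, the Jacobi-Trudi determinant $s_{(n,\lambda)}$ of the sequence
$(n,\lambda_1,\lambda_2,\dots)$ is either $0$ or $\pm s_\mu$ for a partition $\mu$.
For any function $f$ of partitions, we define $f((n,\lambda))$ to be
$0$ or $\pm f(\mu)$ accordingly.

Throughout, $\kk$ is a field of characteristic zero and $q^{1/2}\in\kk^\times$
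is not a root of unity. Thus $q$ may be a complex number, an indeterminate, or
$e^\hbar\in\mathbb{C}((\hbar))$. The specialization
$q^{-\mu-\rho}=(q^{-\mu_i+i-1/2})_{i\geq1}$ is defined through its power sums,
which are rational in $q^{1/2}$ and thus lie in $\kk$. Infinite products over it
are understood in the same way. The topological vertex is
\begin{equation}
  \cC_{\lambda\mu\nu}=q^{\kappa(\lambda)/2}s_{\mu'}(q^{-\rho})
  \sum_\eta s_{\lambda/\eta}(q^{-\mu'-\rho})\,s_{\nu'/\eta}(q^{-\mu-\rho}).
  \label{vertex}
\end{equation}
It has the cyclic symmetry \cite{ORV,NT2}
\begin{equation}
  \cC_{\lambda\mu\nu}=\cC_{\mu\nu\lambda}.
  \label{cyclic}
\end{equation}

\subsection{Wave functions of toric Calabi-Yau threefolds}

Let $X$ be defined by a regular unimodular triangulation of a convex lattice
polygon. The dual web diagram is a connected trivalent planar graph.
Its faces correspond to the toric prime divisors, and the bounded faces to
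the compact ones, which we simply call compact divisors.
Let $E$ be the set of bounded edges. Each $e\in E$ corresponds to a compact curve
$C_e$, and these curves generate the lattice $H_2(X,\ZZ)$.

A \emph{leg} is a vertex together with an edge directed away from it.
It is \emph{internal} if the edge is bounded, and \emph{external} otherwise.
We write $\ep^+$ for the leg that follows $\ep$ counterclockwise at the same vertex.
For an internal leg $\ep$ on the edge $e$, let $\bar\ep$ be the other leg on $e$,
let $D_\ep$ be the divisor to the left of $\ep$, and put
\[
  r_\ep=-1-D_\ep\cdot C_e=-r_{\bar\ep}.
\]

Choose a class $\omega\in H^2(X,\mathbb{R})$ that is positive on every $C_e$
and injective on $H_2(X,\ZZ)$. A generic K\"ahler class will do.
Let $\KK$ be the field of series $\sum_{\beta\in H_2(X,\ZZ)}c_\beta Q^\beta$,
$c_\beta\in\kk$, that have finitely many nonzero terms with $\omega\cdot\beta\leq t$
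for each $t$. It contains all power series in the K\"ahler parameters $Q_e=Q^{C_e}$.

Assign a partition $\lambda_\ep$ to every leg, with $\lambda_\ep=\emptyset$ for
external legs and $\lambda_{\bar\ep}=\lambda_\ep'$ for internal ones.
A vertex $v$ has the weight $\cC_v$ given by (\ref{vertex}) with its three
partitions in counterclockwise order. A bounded edge has the weight
\begin{equation}
  w_e(\lambda_\ep)=\bigl((-1)^{r_\ep+1}Q_e\bigr)^{|\lambda_\ep|}\,
  q^{-r_\ep\kappa(\lambda_\ep)/2},
  \label{edgeweight}
\end{equation}
which is the same for both of its legs. The closed partition function $Z$ is
the sum of $\prod_v\cC_v\prod_ew_e$ over all assignments \cite{AKMV,LLLZ}.
For a leg $\ep$ at the vertex $v$, the wave function is
\begin{equation}
  \Psi_\ep(x;Q)=\sum_{n\in\ZZ}x^n\sum_{\{\lambda\}}
  \cC_v\big|_{\lambda_\ep\to(n,\lambda_\ep)}
  \prod_{v'\neq v}\cC_{v'}\prod_{e\in E}w_e
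  \ \in\KK[[x,x^{-1}]].
  \label{Psi}
\end{equation}
The replacement is made only in $\cC_v$. For an external leg, this is the usual
generating function of amplitudes with a one-row partition on that leg.
For an internal leg, it is the amplitude with one fermion inserted on the edge.

\subsection{Existence of quantum mirror curves}

Let $\hx f(x)=xf(x)$ and $\hy f(x)=f(qx)$, so that $\hy\hx=q\hx\hy$.
The quantum torus algebras
\[
  \cA_0=\kk\langle\hx^{\pm1},\hy^{\pm1}\rangle,\qquad \cA=\KK\otimes_\kk\cA_0
\]
act on $\KK[[x,x^{-1}]]$. For $H\in H^2(X,\ZZ)$, let $q^HQ$ denote the substitution
$Q^\beta\to q^{H\cdot\beta}Q^\beta$. For a compact divisor $D$, let
$H\cdot D\in H_2(X,\ZZ)$ be the class of the curve $H|_D$.
Our main result is the following.

\begin{theorem}
\label{thm1}
Suppose that $X$ has a compact divisor, and let $\ep$ be any leg.
Then no nonzero element of $\cA$ annihilates $\Psi_\ep(x;Q)$.

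More generally, let $H_1,\dots,H_J\in H^2(X,\ZZ)$ be such that for all $i\neq j$
there is a compact divisor $D$ with $(H_i-H_j)\cdot D\neq0$. If
\begin{equation}
  \sum_{j=1}^JP_j\,\Psi_\ep(x;q^{H_j}Q)=0,\qquad P_j\in\cA,
  \label{relation}
\end{equation}
then $P_1=\dots=P_J=0$.
\end{theorem}

Suppose that every $C_e$ lies in a compact divisor, as it does for local toric
surfaces. Then any distinct classes $H_j$ satisfy the hypothesis. Indeed,
$C_e=D\cap D'$ with $D$ compact, and $H\cdot C_e=D'\cdot(H\cdot D)$.
In this case the wave function satisfies no linear $q$-difference equation
of finite order in $x$ and the K\"ahler parameters together.

The theorem is unaffected by the usual changes of convention. Division by $Z$
and a rescaling of $x$ by an open mirror map can be absorbed into the coefficients.
A change of framing multiplies the coefficient of $x^n$ by a power of
$(-1)^nq^{n(n-1)/2}$, and conjugation by this operation preserves $\cA$.

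The converse is known for the geometries listed above by explicit computation.
Our method proves it uniformly, for all legs and all triangulations.

\begin{theorem}
\label{thm2}
If $X$ has no compact divisor, then for every leg $\ep$ some nonzero element
of $\cA$ annihilates $\Psi_\ep(x;Q)$.
\end{theorem}

\subsection{Generating functions of quivers}

The generating function of a symmetric quiver with $m$ nodes and integer
matrix $(C_{ij})$ is
\[
  P_C(z_1,\dots,z_m)=\sum_{n_1,\dots,n_m\geq0}
  \frac{(-q^{1/2})^{\sum_{i,j}C_{ij}n_in_j}}{(q;q)_{n_1}\cdots(q;q)_{n_m}}\,
  z_1^{n_1}\cdots z_m^{n_m},
\]
where $(q;q)_n=\prod_{i=1}^n(1-q^i)$. For a nonzero $c\in\KK$, let $\val(c)$
be the least value of $\omega\cdot\beta$ among its terms.

\begin{theorem}
\label{thm3}
Suppose that $X$ has a compact divisor. Then the wave function of an external leg,
in any framing, is not of the form
\[
  c_0\,P_C(c_1x^{l_1},\dots,c_mx^{l_m}),
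\]
where $c_i\in\KK^\times$, the $l_i$ are nonnegative integers, and
$\val(c_i)>0$ whenever $l_i=0$.
\end{theorem}

The last condition only serves to make the series well defined.

\subsubsection*{\underline{Organization of the article}}

Section 2 recalls the operators on the Fock space and introduces
the quantum torus module attached to a vertex. In Section 3, we move
the brane through vertices and along edges, and compute its monodromy
around a compact divisor in Proposition \ref{prop:monodromy}.
Theorem \ref{thm1} is proved in Section 4.
Theorems \ref{thm2} and \ref{thm3} are proved in Section 5.

\section{Fock space and quantum torus module}

\subsection{Fock space and operators}

We identify the charge-$0$ fermionic Fock space with the ring of symmetric
functions, with the orthonormal basis $|\lambda\rangle=s_\lambda$.
Let $\Gamma_-(z)$ be multiplication by $\sum_{k\geq0}h_kz^k$, let $\Gamma_+(z)$
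be its adjoint, and put $\Gamma_\pm(\boldsymbol{x})=\prod_i\Gamma_\pm(x_i)$. Then
\begin{gather}
  \langle\lambda|\Gamma_-(\boldsymbol{x})|\mu\rangle
  =\langle\mu|\Gamma_+(\boldsymbol{x})|\lambda\rangle
  =s_{\lambda/\mu}(\boldsymbol{x}),
  \label{skew}\\
  \Gamma_+(z)\Gamma_-(z')=(1-zz')^{-1}\Gamma_-(z')\Gamma_+(z).
  \label{comm}
\end{gather}
The fermion field, with its shift of charge removed, is the Bernstein operator.
We write it and its adjoint as
\[
  B(z)=\sum_nB_nz^n=\Gamma_-(z)\Gamma_+(z^{-1})^{-1},\qquad
  B^*(z)=\sum_nB_n^*z^n=\Gamma_-(z^{-1})^{-1}\Gamma_+(z).
\]
One has $B_ns_\lambda=s_{(n,\lambda)}$ \cite[I.5, Example 29]{Macdonald}.
Straightening a sequence permutes the numbers $\lambda_i-i$, so it preserves
the weight and $\kappa$. Hence $\langle\mu|B_n|\lambda\rangle\neq0$ implies
\begin{equation}
  |\mu|=|\lambda|+n,\qquad \kappa(\mu)=\kappa(\lambda)-2|\lambda|+n(n-1).
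  \label{selection}
\end{equation}
The involution $\iota|\lambda\rangle=|\lambda'\rangle$ conjugates $\Gamma_\pm(z)$
to $\Gamma_\pm(-z)^{-1}$. Therefore
\begin{equation}
  \iota B(z)\iota=B^*(-1/z),\qquad
  \langle\mu|B_n|\lambda\rangle=(-1)^n\langle\lambda'|B_{-n}|\mu'\rangle.
  \label{transpose}
\end{equation}

\subsection{Quantum torus module of a vertex}

Put $\hw=q^{1/2}\hx\hy$, so that $\hy\hw=q\hw\hy$ and $\hw\hx=q\hx\hw$.
The algebra $\cA_0$ has an automorphism $\tau$ of order three given by
\begin{equation}
  \tau(\hx)=-q^{1/2}\hw^{-1},\qquad \tau(\hw)=\hy^{-1},\qquad
  \tau(\hy)=-q^{-1/2}\hx.
  \label{tau}
\end{equation}
The symbol $\doteq$ will mean equality up to a factor in $\kk^\times$.

The wave function of $\mathbb{C}^3$ is $\phi(x)=\prod_{i\geq1}(1+q^{i-1/2}x)$.
By Euler's identities,
\begin{equation}
  \phi(x)=\sum_{n\geq0}\frac{q^{n^2/2}}{(q;q)_n}x^n,\qquad
  \frac{1}{\phi(-x)}=\sum_{n\geq0}\frac{q^{n/2}}{(q;q)_n}x^n.
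  \label{euler}
\end{equation}
It satisfies $\phi(x)=(1+q^{1/2}x)\phi(qx)$, that is,
\begin{equation}
  (1-\hy-\hw)\phi=0.
  \label{C3}
\end{equation}
Let $M=\cA_0\phi\subset\kk((x))$. Every element of $M$ is uniquely of the form
$r(x)\phi(x)$ with $r\in\kk(x)$. Let $\sG$ be the operator
$x^n\mapsto q^{n(n-1)/2}x^n$, and define
\begin{equation}
  \sR\bigl(r(x)\phi(x)\bigr)=\sG\left(\frac{r(-1/x)}{\phi(-x)}\right).
  \label{R}
\end{equation}
All rational functions are expanded at $x=0$.

\begin{proposition}
\label{prop:R}
We have $\sR\phi=\phi$ and $\sR(Pf)=\tau(P)\sR f$ for $P\in\cA_0$, $f\in M$.
In particular, $\sR$ maps $M$ onto itself and $\sR^3=1$.
\end{proposition}

\begin{proof}
The first assertion is (\ref{euler}). Since $\sG\hx\sG^{-1}=\hx\hy=q^{-1/2}\hw$,
we have $\sR\hx=-q^{1/2}\hw^{-1}\sR$. Next,
\[
  \hw(r\phi)=\frac{q^{1/2}x}{1+q^{1/2}x}\,r(qx)\phi(x).
\]
The operator $\sR$ sends this to
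\[
  \sG\left(\frac{r(-q/x)}{(1-q^{-1/2}x)\phi(-x)}\right)
  =\sG\left(\frac{r(-q/x)}{\phi(-x/q)}\right)=\hy^{-1}\sR(r\phi).
\]
As $\hx^{\pm1}$ and $\hw^{\pm1}$ generate $\cA_0$, the second assertion follows.
Thus $\sR(P\phi)=\tau(P)\phi$, which gives the rest.
\end{proof}

The series $f,\sR f,\sR^2f$ can be thought of as the expansions of one section
at the three punctures of a pair of pants. The following analogue of Liouville's
theorem will be needed only in Section 5.

\begin{proposition}
\label{prop:liouville}
If $f\in M$ and $f,\sR f,\sR^2f$ all lie in $x\kk[[x]]$, then $f=0$.
\end{proposition}

\begin{proof}
Up to scalars, $\tau$ permutes $\hx^{-1},\hw,\hy^{-1}$ cyclically. Hence
\[
  M'=\kk[\hx^{-1}]\phi+\kk[\hw]\phi+\kk[\hy^{-1}]\phi
\]
is stable under $\sR$. For $i,j\geq1$, (\ref{C3}) gives
\[
  \hx^{-i}\hw^j\phi\doteq\hx^{1-i}\hw^{j-1}\hy\phi=\hx^{1-i}\hw^{j-1}(1-\hw)\phi.
\]
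By induction on $i$, we have $\hx^{-i}\hw^j\phi\in M'$ for all $i,j\geq0$.
Up to a scalar, every $\hx^a\hy^b$ is the image of such a monomial under
a power of $\tau$. Thus $M'=M$.

We can therefore write $f=c\phi+f_0+\sR f_1+\sR^2f_2$ with $c\in\kk$ and
$f_i\in\hx^{-1}\kk[\hx^{-1}]\phi$. The series $\sR f_i$ and $\sR^2f_i$ have no pole,
so $\sR^{-i}f\equiv f_i$ modulo $\kk[[x]]$. A nonzero $f_i$ has a pole.
Hence all $f_i$ vanish, and then $c=0$.
\end{proof}

Let $\widehat M\subset\KK[[x,x^{-1}]]$ be the set of sums $\sum_\beta f_\beta Q^\beta$,
$f_\beta\in M$, with the same finiteness condition as in $\KK$.
It is an $\cA$-module. We extend $\sR$ to $\widehat M$ termwise and $\tau$ to $\cA$
by $\KK$-linearity. Proposition \ref{prop:R} remains valid for these extensions.
A nonzero element $f$ of $\widehat M$ or of $\cA$ has a unique term $f_\beta Q^\beta$
with least $\omega\cdot\beta$. We put $\val(f)=\omega\cdot\beta$ and $\ini(f)=f_\beta$.

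\section{Shift symmetries and monodromy of wave functions}

For $\bh=(h_e)\in\ZZ^E$, let $\Psi_\ep^{\bh}$ be the sum (\ref{Psi}) with each
$Q_e$ in (\ref{edgeweight}) replaced by $q^{h_e}Q_e$. We identify
$H\in H^2(X,\ZZ)$ with the vector $(H\cdot C_e)_{e\in E}$, so that
$\Psi^H_\ep=\Psi_\ep(x;q^HQ)$. Vectors that do not come from $H^2(X,\ZZ)$ will
occur at intermediate stages. Let $\delta_\ep\in\ZZ^E$ be the unit vector of
the edge of $\ep$ if $\ep$ is internal, and $0$ if $\ep$ is external.

\subsection{Passage through a vertex}

\begin{proposition}
\label{prop:local}
For partitions $\lambda,\mu,\nu$, put
\[
  F_1(x)=\sum_{n\in\ZZ}\cC_{(n,\lambda)\,\mu\,\nu}\,x^n,\qquad
  F_3(x)=\sum_{n\in\ZZ}\cC_{\lambda\,\mu\,(n,\nu)}\,x^n.
\]
Then $F_3\in M$ and $\sR F_3=q^{|\lambda|-|\mu|}F_1$.
\end{proposition}

\begin{proof}
Abbreviate $c=q^{\kappa(\lambda)/2}s_{\mu'}(q^{-\rho})$,
$\Gamma_-=\Gamma_-(q^{-\mu'-\rho})$ and $\Gamma_+=\Gamma_+(q^{-\mu-\rho})$.
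By (\ref{skew}), $\cC_{\lambda\mu\nu}=c\langle\lambda|\Gamma_-\Gamma_+|\nu'\rangle$.
Using (\ref{transpose}) for $F_3$ and (\ref{selection}) for $F_1$, we obtain
\[
  F_3=c\langle\lambda|\Gamma_-\Gamma_+B^*(-1/x)|\nu'\rangle,\qquad
  \sG^{-1}F_1=q^{-|\lambda|}c\langle\lambda|B^*(x)\Gamma_-\Gamma_+|\nu'\rangle.
\]
The vectors $\langle\lambda|\Gamma_-$ and $\Gamma_+|\nu'\rangle$ are finite
combinations of basis vectors. Hence
\[
  p(z)=c\langle\lambda|\Gamma_-B^*(z)\Gamma_+|\nu'\rangle
\]
is a Laurent polynomial. Put
\[
  r_\mu(x)=\prod_{(i,j)\in\mu}\frac{1+xq^{i-j-1/2}}{1+xq^{i-j+1/2}},
  \quad\text{so that}\quad
  \prod_{i\geq1}(1+xq^{-\mu_i+i-1/2})=r_\mu(x)\phi(x).
\]
Moving $B^*$ to the middle by (\ref{comm}) gives
\begin{equation}
  F_3=p(-1/x)\,r_\mu(x)\phi(x),\qquad
  \sG^{-1}F_1=\frac{q^{-|\lambda|}\,p(x)}{r_{\mu'}(-x)\phi(-x)}.
  \label{F13}
\end{equation}
If $\mu$ has length $l$, then $r_\mu(x)\phi(x)$ is a polynomial times $\phi(q^lx)$.
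Thus $F_3\in M$. Finally,
\[
  r_\mu(-1/x)\,r_{\mu'}(-x)=\prod_{(i,j)\in\mu}
  \frac{(1-x^{-1}q^{i-j-1/2})(1-xq^{j-i-1/2})}{(1-x^{-1}q^{i-j+1/2})(1-xq^{j-i+1/2})}
  =q^{-|\mu|},
\]
because each factor equals $q^{-1}$. Together with (\ref{R}) and (\ref{F13}),
this proves the formula.
\end{proof}

\begin{proposition}
\label{prop:vertex}
For every leg $\ep$ and every $\bh$, the series $\Psi_\ep^{\bh}$ lies in
$\widehat M$. It satisfies $\val(\Psi_\ep^{\bh})=0$, $\ini(\Psi_\ep^{\bh})=\phi$ and
\begin{equation}
  \sR\,\Psi_\ep^{\bh}=\Psi_{\ep^+}^{\bh+\delta_{\ep^+}-\delta_{\ep^{++}}}.
  \label{vertexmove}
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{cyclic}), we may apply Proposition \ref{prop:local} to each term of
(\ref{Psi}), with $\nu,\lambda,\mu$ on the legs $\ep,\ep^+,\ep^{++}$ respectively.
The factor $q^{|\lambda|-|\mu|}$ produces the stated change of $\bh$.
The only term of valuation $0$ is the one in which all partitions are empty,
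and it equals $\phi$.
\end{proof}

\subsection{Passage along an edge}

Let $\ep$ be an internal leg on the edge $e$, and write $r=r_\ep$.
Define a bijection of $\KK[[x,x^{-1}]]$ by
\begin{equation}
  \sE_\ep\Bigl(\sum_nf_nx^n\Bigr)
  =\sum_n\bigl((-1)^rQ_e\bigr)^{-n}q^{-rn(n-1)/2}f_{-n}\,x^n.
  \label{E}
\end{equation}
Since $\hy$ and $\hw$ send $(f_n)$ to $(q^nf_n)$ and $(q^{n-1/2}f_{n-1})$,
comparison of coefficients gives
\begin{equation}
  \sE_\ep\,\hy\,\sE_\ep^{-1}=\hy^{-1},\qquad
  \sE_\ep\,\hw\,\sE_\ep^{-1}=(-1)^rQ_e\,\hy^{r}\hw^{-1}.
  \label{Econj}
\end{equation}

\begin{proposition}
\label{prop:edge}
For every $\bh$,
\begin{equation}
  \sE_\ep\Psi_\ep^{\bh}=\hy^{h_e}\,\Psi_{\bar\ep}^{\bh-r\delta_\ep}.
  \label{edgemove}
\end{equation}
\end{proposition}

\begin{proof}
Let $U(\mu,\lambda')$ be the sum over the partitions on all other edges,
with $\mu$ on the leg $\ep$ and $\lambda'$ on the leg $\bar\ep$, and with
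the weight of $e$ omitted. Put $w(\lambda)=q^{h_e|\lambda|}w_e(\lambda)$. Then
\begin{align*}
  [x^n]\,\Psi_\ep^{\bh}
  &=\sum_{\lambda,\mu}U(\mu,\lambda')\langle\mu|B_n|\lambda\rangle\,w(\lambda),\\
  [x^{-n}]\,\Psi_{\bar\ep}^{\bh-r\delta_\ep}
  &=\sum_{\lambda,\mu}U(\mu,\lambda')\langle\lambda'|B_{-n}|\mu'\rangle\,
    q^{-r|\mu|}w(\mu).
\end{align*}
By (\ref{transpose}), the two matrix elements differ by $(-1)^n$.
When they are nonzero, (\ref{selection}) gives $|\lambda|=|\mu|-n$ and
$\kappa(\lambda)=\kappa(\mu)+2|\mu|-n(n+1)$. Hence
\[
  [x^n]\,\Psi_\ep^{\bh}=\bigl((-1)^rq^{h_e}Q_e\bigr)^{-n}q^{rn(n+1)/2}\,
  [x^{-n}]\,\Psi_{\bar\ep}^{\bh-r\delta_\ep}.
\]
This is (\ref{edgemove}).
\end{proof}

Let $\cM_\ep\subset\widehat M$ be the $\cA$-submodule generated by all
$\Psi_\ep^{\bh}$. We have obtained $\KK$-linear bijections
$\sR:\cM_\ep\to\cM_{\ep^+}$ and $\sE_\ep:\cM_\ep\to\cM_{\bar\ep}$.
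Any composite $\sT:\cM_\ep\to\cM_{\ep'}$ of these maps and their inverses
will be called a \emph{transport}. Any two legs are joined by a transport,
because the web is connected.

By a \emph{monomial} we mean an element $cQ^\beta\hx^a\hy^b$ with $c\in\kk^\times$.
Modulo $\kk^\times$, the monomials form the abelian group $H_2(X,\ZZ)\oplus\ZZ^2$.
Every transport satisfies
\begin{equation}
  \sT(Pf)=\theta(P)\,\sT f,\qquad
  \sT\Psi_\ep^{\bh}\doteq\sn(\bh)\,\Psi_{\ep'}^{\bh+\bg}.
  \label{transport}
\end{equation}
Here $\theta$ is a $\KK$-algebra automorphism of $\cA$ that permutes the monomials,
$\bg\in\ZZ^E$ does not depend on $\bh$, and $\sn$ is an affine map from $\ZZ^E$
to the monomials modulo $\kk^\times$. Indeed, these properties hold for $\sR$ and
$\sE_\ep$, and they are preserved under composition and inversion.

\subsection{Monodromy around a compact divisor}

Let $D$ be a compact divisor. Go around its face counterclockwise, and let
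$\ep_1,\dots,\ep_N$ be the initial legs of the successive edges, with indices
modulo $N$. At the vertex of $\ep_k$ we have $\ep_k^+=\bar\ep_{k-1}$.
The third leg $o_k=\ep_k^{++}$ is transverse to $D$.
Let $C_k$ be the curve of $\ep_k$, let $\sigma_k$ be its self-intersection number
in $D$, and write $h_k$ for the corresponding entry of $\bh$. The normal bundle
of $D$ is its canonical bundle, so
\begin{equation}
  D\cdot C_k=-2-\sigma_k,\qquad r_{\ep_k}=1+\sigma_k.
  \label{adjunction}
\end{equation}
The primitive generators $u_k\in\ZZ^2$ of the rays of the fan of $D$ satisfy
\cite[Section 2.5]{Fulton}
\begin{equation}
  u_{k-1}+\sigma_ku_k+u_{k+1}=0,\qquad\det(u_{k-1},u_k)=1.
  \label{fan}
\end{equation}
We choose coordinates in which $u_0=(1,0)$ and $u_1=(0,1)$, and put
\[
  T^{(a,b)}=q^{ab/2}\hw^a\hy^b,\quad\text{so that}\quad
  T^uT^{u'}=q^{-\det(u,u')/2}\,T^{u+u'}.
\]

Consider the transports
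$\sS_k=\sR^{-1}\sE_{\ep_k}:\cM_{\ep_k}\to\cM_{\ep_{k+1}}$.
By (\ref{vertexmove}), (\ref{edgemove}), (\ref{adjunction}) and
$\tau^{-1}(\hy)=\hw^{-1}$,
\begin{equation}
  \sS_k\Psi_{\ep_k}^{\bh}=\hw^{-h_k}\,
  \Psi_{\ep_{k+1}}^{\bh+(D\cdot C_k)\delta_{\ep_k}+\delta_{o_{k+1}}}.
  \label{step}
\end{equation}
We also have $\tau^{-1}(\hw^{-1})=-q^{-1/2}\hx=-q^{-1}\hw\hy^{-1}$.
By (\ref{Econj}), the automorphism $\theta_k$ attached to $\sS_k$ is therefore
\begin{equation}
  \theta_k(\hy)=\hw,\qquad
  \theta_k(\hw)=(-1)^{\sigma_k}q^{-1}Q^{C_k}\,\hw^{-\sigma_k}\hy^{-1}.
  \label{thetak}
\end{equation}

\begin{proposition}
\label{prop:monodromy}
The transport $\sL_D=\sS_N\cdots\sS_1$ is an $\cA$-linear automorphism of
$\cM_{\ep_1}$, and
\begin{equation}
  \sL_D\Psi_{\ep_1}^{\bh}\doteq\sm_D(\bh)\,\Psi_{\ep_1}^{\bh+D}.
  \label{L}
\end{equation}
The monomial $\sm_D(\bh)$ is an element of $\KK^\times$ times $T^{-u(\bh)}$,
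where $u(\bh)=\sum_{k=1}^Nh_ku_k$. For $H\in H^2(X,\ZZ)$, it satisfies
\begin{equation}
  \sm_D(\bh+H)\doteq Q^{-H\cdot D}\,\sm_D(\bh).
  \label{mH}
\end{equation}
\end{proposition}

\begin{proof}
Put $\Theta_k=\theta_k\cdots\theta_1$ and $\Theta_0=\mathrm{id}$.
Define $y_k=\Theta_k^{-1}(\hw)$ for $0\leq k\leq N$ and $y_{N+1}=\Theta_N^{-1}(\hy)$.
The first formula of (\ref{thetak}) shows that $y_{k+1}=\Theta_k^{-1}(\hy)$
for $0\leq k\leq N$. In particular, $y_0=\hw$ and $y_1=\hy$.
Applying $\Theta_k^{-1}$ to the second formula gives
\[
  y_k^{\sigma_k}\,y_{k-1}\,y_{k+1}=(-1)^{\sigma_k}q^{-1}Q^{C_k},
  \qquad 1\leq k\leq N.
\]
By (\ref{fan}), we have $T^{\sigma_ku_k}T^{u_{k-1}}T^{u_{k+1}}=q^{\sigma_k/2}$.
It follows by induction that $y_k=c_kT^{u_k}$, where $c_k\in\KK^\times$ and
\begin{equation}
  c_{k-1}\,c_k^{\sigma_k}\,c_{k+1}=\chi(C_k),\qquad
  \chi(\beta):=(-q^{1/2})^{D\cdot\beta}Q^\beta.
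  \label{crec}
\end{equation}

We claim that $c_N=c_0$ and $c_{N+1}=c_1$. The curves $C_k$ generate $H_2(D,\ZZ)$,
on which the intersection form is unimodular. Hence the homomorphism
$H_2(D,\ZZ)\to\KK^\times$ induced by $\chi$ has the form
$\beta\mapsto\prod_{j=1}^N\tilde c_j^{\;C_j\cdot\beta}$ with $\tilde c_j\in\KK^\times$.
Thus $(\tilde c_k)$ is an $N$-periodic solution of (\ref{crec}).
The ratios $c_k/\tilde c_k$ solve the same recursion with right-hand side $1$.
By (\ref{fan}), they equal $\xi(u_k)$ for a homomorphism $\xi:\ZZ^2\to\KK^\times$,
so they are periodic too. This proves the claim.
Consequently $y_N=\hw$ and $y_{N+1}=\hy$. Hence $\Theta_N=\mathrm{id}$,
and $\sL_D$ is $\cA$-linear.

For an edge $e$ not on the boundary of the face, $D\cdot C_e$ is the number
of ends of $e$ on that face. Therefore the shifts in (\ref{step}) add up to $D$.
The entry $h_k$ is unchanged before the $k$-th step, and
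$\theta_N\cdots\theta_{k+1}(\hw)=\Theta_k^{-1}(\hw)=y_k$. This gives (\ref{L}) with
\[
  \sm_D(\bh)=y_1^{-h_1}\cdots y_N^{-h_N}
  \doteq\Bigl(\prod_{k=1}^Nc_k^{-h_k}\Bigr)T^{-u(\bh)}.
\]
Finally, write $H|_D=\sum_ka_kC_k$. Then $H\cdot C_k=a_{k-1}+\sigma_ka_k+a_{k+1}$.
Summation by parts in (\ref{fan}) and (\ref{crec}) yields $u(H)=0$ and
\[
  \prod_kc_k^{H\cdot C_k}=\prod_k\chi(C_k)^{a_k}\doteq Q^{H\cdot D}.
\]
This proves (\ref{mH}).
\end{proof}

The base point can be moved to any leg.

\begin{proposition}
\label{prop:basepoint}
For every leg $\ep$ and every compact divisor $D$, there is an $\cA$-linear
automorphism of $\cM_\ep$ that satisfies (\ref{L}) with $\ep$ in place of $\ep_1$,
for some monomials obeying (\ref{mH}).
\end{proposition}

\begin{proof}
Choose a transport $\sT:\cM_\ep\to\cM_{\ep_1}$, and use the notation of
(\ref{transport}). The map $\sT^{-1}\sL_D\sT$ is $\cA$-linear.
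Up to a factor in $\kk^\times$, it sends $\Psi_\ep^{\bh}$ to
\[
  \theta^{-1}\bigl(\sn(\bh)\,\sm_D(\bh+\bg)\,\sn(\bh+D)^{-1}\bigr)\Psi_\ep^{\bh+D}.
\]
Since $\sn$ is affine, $\sn(\bh)\sn(\bh+D)^{-1}$ does not depend on $\bh$
modulo $\kk^\times$. Hence (\ref{mH}) is inherited.
\end{proof}

\begin{remark}
Let $X$ be local $\mathbb{P}^2$, and take the external leg $o_1$ with $\sT=\sR$.
Then $\bg=\delta_{\ep_1}-\delta_{\ep_N}$ and
$\tau^{-1}(\sm_D(\bg))\doteq\tau^{-1}(\hy^{-1}\hw)\doteq\hy$.
The monodromy thus sends $\Psi(x;Q)$ to a multiple of $\Psi(qx;q^{-3}Q)$.
An operator annihilating $\Psi(x;Q)$ would annihilate all $\Psi(q^mx;q^{-3m}Q)$,
whose leading terms $\phi(q^mx)$ are linearly independent.
The next section extends this argument to the general case.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

We need an elementary fact about the leading terms.

\begin{proposition}
\label{prop:kernel}
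Let $P\in\cA_0$ be nonzero, and let $R$ be the difference between the highest and
lowest exponents of $\hy$ in $P$. Let $T=\hx^a\hy^b$ with $(a,b)\neq(0,0)$,
and let $T'=\hx^{a'}\hy^{b'}$ be arbitrary. Then $PT'T^m\phi\neq0$ for some
$m\in\{0,1,\dots,R\}$.
\end{proposition}

\begin{proof}
Let $\hx^ip(\hy)$ be the part of $P$ of lowest degree in $\hx$.
If $f\in\kk((x))$ has order $n$ at $x=0$ and $Pf=0$, then $p(q^n)=0$.
As $q$ is not a root of unity, at most $R$ integers $n$ have this property.
So the kernel of $P$ in $\kk((x))$ has dimension at most $R$.

On the other hand, the $R+1$ series $T^m\phi$ are linearly independent.
If $a\neq0$, their orders are distinct. If $a=0$, this follows from
the Vandermonde determinant, since all coefficients of $\phi$ are nonzero.
The operator $T'$ is invertible, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first assertion is the case $J=1$, $H_1=0$ of the second.
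Suppose that (\ref{relation}) holds nontrivially. After discarding zero terms,
we may assume that all $P_j$ are nonzero.

We first choose a suitable base point. Fix a compact divisor $D$, and apply
a transport from $\ep$ to the leg $\ep_1$ of $D$. By (\ref{transport}),
we obtain a relation
\begin{equation}
  \sum_{j=1}^JP_j\,\Psi_{\ep_1}^{\bg+H_j}=0
  \label{rel2}
\end{equation}
with new nonzero operators $P_j$ and a common vector $\bg$.
We may assume that $u(\bg)\neq0$. Indeed, suppose that $u(\bg)=0$.
Since the canonical class of the toric surface $D$ is nonzero, there is a least
$k\geq1$ with $D\cdot C_k\neq0$. Apply $\sS_k\cdots\sS_1$ to (\ref{rel2}).
By (\ref{step}), the new common vector has $u(\bg)=(D\cdot C_k)u_k\neq0$.
Now renumber the legs of $D$ starting from $\ep_{k+1}$. This only changes
the coordinates on $\ZZ^2$.

By Proposition \ref{prop:monodromy}, there are $\beta$ and $T=\hx^a\hy^b$,
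$(a,b)\neq(0,0)$, such that
\begin{equation}
  \sL_D\Psi_{\ep_1}^{\bg+H}\doteq Q^{\beta-H\cdot D}\,T\,\Psi_{\ep_1}^{\bg+H+D}
  \qquad\text{for all }H\in H^2(X,\ZZ).
  \label{LD}
\end{equation}
Let $F$ be a combination of compact divisors with nonnegative integer coefficients.
Composing the automorphisms of Proposition \ref{prop:basepoint}, we obtain
an $\cA$-linear automorphism $\sL'_F$ of $\cM_{\ep_1}$ with
\begin{equation}
  \sL'_F\Psi_{\ep_1}^{\bg+H}\doteq Q^{\beta_F-H\cdot F}\,T_F\,\Psi_{\ep_1}^{\bg+H+F}
  \qquad\text{for all }H\in H^2(X,\ZZ).
  \label{LF}
\end{equation}
Here the class $\beta_F$ and the monomial $T_F$ in $\hx,\hy$ do not depend on $H$.
Apply $\sL_D^m\sL'_F$ to (\ref{rel2}), and divide by a power of $Q$ common
to all terms. For every $m\geq0$ we get
\begin{equation}
  \sum_{j=1}^Jc_j\,Q^{-H_j\cdot(F+mD)}\,P_j\,T_F\,T^m\,
  \Psi_{\ep_1}^{\bg+H_j+F+mD}=0,
  \label{rel3}
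\end{equation}
where $c_j\in\kk^\times$ may depend on $F$ and $m$.

We now choose $F$ so that one term dominates. For $i\neq j$, the linear form
$F\mapsto\omega\cdot((H_i-H_j)\cdot F)$ is nonzero, by the hypothesis and
the injectivity of $\omega$. Hence there is an $F_0$ as above for which the numbers
$\omega\cdot(H_j\cdot F_0)$ are distinct. Let $j_0$ be the index of the largest one.
Let $R$ be the number attached to $\ini(P_{j_0})$ in Proposition \ref{prop:kernel}.
Take $F=tF_0$ with $t$ a large integer. Then, for each $m=0,\dots,R$, the quantity
\[
  \val(P_j)-\omega\cdot\bigl(H_j\cdot(F+mD)\bigr)
\]
attains its minimum only at $j=j_0$.

By Proposition \ref{prop:vertex}, every wave function in (\ref{rel3}) has
valuation $0$ and leading term $\phi$. The coefficient of the lowest power of $Q$
in (\ref{rel3}) therefore gives
\[
  \ini(P_{j_0})\,T_F\,T^m\phi=0,\qquad m=0,1,\dots,R.
\]
This contradicts Proposition \ref{prop:kernel}.
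\end{proof}

\begin{remark}
The finiteness of the operator is essential. Proposition \ref{prop:vertex} gives
$\Psi_\ep=U\phi$, where $U=1+\sum_{\omega\cdot\beta>0}U_\beta Q^\beta$ and
$U_\beta\in\cA_0$. So $(1-\hy-\hw)U^{-1}$ annihilates $\Psi_\ep$.
Theorem \ref{thm1} says that, in the presence of a compact divisor, the degrees
in $\hx^{\pm1},\hy^{\pm1}$ of any such annihilator are unbounded as the order
in $Q$ grows. We make no assertion about operators of infinite order, such as
the one of Shakirov \cite{Shakirov} or $\hbar$-expansions of unbounded degree.
\end{remark}

\begin{remark}
Theorem \ref{thm1} also applies to refinements with a generic second parameter.
Let $q^{1/2}$ and $t^{1/2}$ be indeterminates. Consider a series whose coefficients
of $x^nQ^\beta$ are rational in $q^{1/2},t^{1/2}$, are regular at $t^{1/2}=q^{1/2}$,
vanish for non-effective $\beta$, and reduce there to those of $\Psi_\ep$.
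The linear independence of finitely many $\hx^a\hy^b\Psi_\ep^{H_j}$ over $\KK$
is the nonvanishing of a finite minor of their coefficients. That minor is then
nonzero before the specialization as well. The Nekrasov-Shatashvili limit
is not covered by this argument.
\end{remark}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\subsection{Proof of Theorem \ref{thm2}}

When $X$ has no compact divisor, the web is a tree. Fix a leg $\ell$, and take
its vertex as the root. For $f\in\cM_\ell$, define $f_\ep\in\cM_\ep$ for all legs
by the following rules:
\begin{itemize}
\item[(i)] $f_\ell=f$;
\item[(ii)] $f_{\ep^+}=\sR f_\ep$ for every leg $\ep$;
\item[(iii)] $f_{\bar\ep}=\sE_\ep f_\ep$ for every internal leg $\ep$
directed away from the root.
\end{itemize}
These rules are consistent because $\sR^3=1$ and there is no cycle.
Each map $f\mapsto f_\ep$ is a transport. Let $f_{\ep,n}\in\KK$ be the coefficient
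of $x^n$ in $f_\ep$.

\begin{proposition}
\label{prop:vanishing}
Suppose that $f_{\ep,n}=0$ for all external legs $\ep$ and all $n\leq0$,
and that $f_{\ep,0}=0$ for all internal legs $\ep$. Then $f=0$.
\end{proposition}

\begin{proof}
Otherwise all $f_\ep$ are nonzero. Let $t$ be the minimum of $\val(f_\ep)$
over all legs. Since $\sR$ preserves the valuation, this minimum is attained by
all three legs of some vertex. Their leading terms are $g,\sR g,\sR^2g$
for a nonzero $g\in M$.

Let $\ep$ be an internal leg on the edge $e$. Whichever way it is directed,
(\ref{E}) gives $f_{\ep,n}\doteq Q_e^{-n}f_{\bar\ep,-n}$.
For $n<0$, this coefficient is zero or has valuation greater than $t$.
Together with the hypothesis, this shows that $g,\sR g,\sR^2g\in x\kk[[x]]$.
Proposition \ref{prop:liouville} now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $d\geq1$, let $\cA^{(d)}$ be the $\KK$-span of the $\hx^a\hy^b$ with
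$|a|,|b|\leq d$. Let $f=P\Psi_\ell$ with $P\in\cA^{(d)}$.
By (\ref{transport}), $f_\ep\doteq\theta(P)\,\sn\,\Psi_\ep^{\bg}$, where
$\theta$, $\sn$ and $\bg$ depend only on $\ep$. The automorphism $\theta$ acts
linearly on the exponents $(a,b)$. If $\ep$ is external, then $\Psi_\ep^{\bg}$
has no negative powers of $x$, because $s_{(n)}=0$ for $n<0$.
Hence there is a constant $c$, independent of $d$ and $P$, such that
$f_{\ep,n}=0$ for all external $\ep$ and all $n<-cd$.

By Proposition \ref{prop:vanishing}, $f$ is thus determined by $O(d)$
of its coefficients $f_{\ep,n}$. So $\dim_\KK\cA^{(d)}\Psi_\ell=O(d)$,
while $\dim_\KK\cA^{(d)}=(2d+1)^2$. For large $d$, the map
$P\mapsto P\Psi_\ell$ has a nonzero kernel.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

In view of Theorem \ref{thm1} and the comment on framing that follows it,
it suffices to prove the next proposition. The argument is the dimension count
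of Wilf and Zeilberger \cite{WZ}. We include it because the constants $c_i$
are arbitrary.

\begin{proposition}
Suppose that $E\neq\emptyset$, and let $c_i$ and $l_i$ be as in Theorem \ref{thm3}.
Then $P_C(c_1x^{l_1},\dots,c_mx^{l_m})$ is annihilated by a nonzero element of $\cA$.
\end{proposition}

\begin{proof}
Let $t(\boldsymbol{n})\neq0$ be the coefficient of $\boldsymbol{z}^{\boldsymbol{n}}$
in $P_C$. For $\boldsymbol{a}\in\{0,\dots,d\}^m$ and $0\leq b\leq d$,
the coefficient of $\boldsymbol{z}^{\boldsymbol{n}}$ in
$\boldsymbol{z}^{\boldsymbol{a}}P_C(q^{bl_1}z_1,\dots,q^{bl_m}z_m)$ is
\[
  t(\boldsymbol{n})\,(-q^{1/2})^{\sum_{i,j}C_{ij}a_ia_j}\,
  q^{\,b\sum_il_i(n_i-a_i)-\sum_{i,j}C_{ij}a_in_j}
  \prod_{i=1}^m\prod_{j=0}^{a_i-1}(1-q^{n_i-j}).
\]
This holds for all $\boldsymbol{n}\in\ZZ_{\geq0}^m$, since the last product
vanishes if some $n_i<a_i$. The factor after $t(\boldsymbol{n})$ is a Laurent
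polynomial in $q^{n_1},\dots,q^{n_m}$ of degree $O(d)$.
These $(d+1)^{m+1}$ series therefore span a space of dimension $O(d^m)$.
For large $d$, there are polynomials $p_b$, not all zero, such that
\[
  \sum_bp_b(\boldsymbol{z})\,P_C(q^{bl_1}z_1,\dots,q^{bl_m}z_m)=0.
\]

Substitute $z_i=\xi_ix^{l_i}$ with indeterminates $\xi_i$. We obtain a nonzero
operator with coefficients in $\kk[\xi_1,\dots,\xi_m]$ that annihilates
$P_C(\xi_1x^{l_1},\dots,\xi_mx^{l_m})$. After rescaling $x$ by a power of some $Q_e$,
we may assume that $\val(c_i)>0$ for all $i$. Let $\mathcal{O}$ be the valuation ring
of $\KK$. The coefficients of our series lie in the integral domain
$\mathcal{O}[[\xi_1,\dots,\xi_m]]$, on which the substitution $\xi_1=c_1$ is defined.
Divide the operator by the highest power of $\xi_1-c_1$ that divides all of its
coefficients. It still annihilates the series, and it remains nonzero at $\xi_1=c_1$.
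Repeating this for $\xi_2,\dots,\xi_m$ gives the required element of $\cA$.
\end{proof}

\end{document}
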